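# On the complexity of proximal gradient methods for nonconvex simple bilevel optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the number of gradient evaluations needed to find a stationary point of a nonconvex composite function over the solution set of a convex composite problem. For accuracy $\varepsilon$ at both levels, the answer is $\Theta(\varepsilon^{-2})$ when that set is bounded and $\Theta(\varepsilon^{-5/2})$ in general. The best known bound for the same criterion was $O(\varepsilon^{-3})$. The upper bounds come from a rule that adapts the penalty parameter at every step by truncating the upper-level model, and that carries its own stopping criterion. The lower bounds hold for all deterministic methods. They match in both tolerances, in the problem constants, and for each of the two oracles separately. They also show that approximate KKT points cost $\Theta(\varepsilon^{-5/2})$ even on compact domains. If the lower level is nonconvex too, the complexity becomes $\Theta(\varepsilon^{-4})$.

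## 1 Introduction

A simple bilevel program selects, among the solutions of one optimization problem, a point that is best for a second criterion. In underdetermined inverse problems and overparametrized learning, the first problem fits the data. The second criterion promotes sparsity, robustness or fairness, and is often nonconvex. We consider

$$
\operatorname*{minimize}_{x\in\mathbb R^n}\ \varphi_1(x):=f_1(x)+g_1(x)\quad\text{subject to}\quad x\in\mathcal X_2:=\operatorname*{argmin}_{w\in\mathbb R^n}\{\varphi_2(w):=f_2(w)+g_2(w)\}, \tag{1.1}
$$

where $f_1,f_2$ have Lipschitz gradients, $f_2,g_1,g_2$ are convex, and $f_1$ need not be convex.

The *diagonal* approach of Cabot [4] and Solodov [21] takes one step on $\sigma\varphi_1+\varphi_2$ and then updates the inverse penalty $\sigma$. Its proximal gradient form is

$$
x_{k+1}=\operatorname{prox}_{\alpha(\sigma_{k+1}g_1+g_2)}\bigl(x_k-\alpha\nabla(\sigma_{k+1}f_1+f_2)(x_k)\bigr). \tag{1.2}
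$$

Latafat, Themelis, Villa and Patrinos [11] proved that, for convex problems with a bounded solution set, such iterates approach that set when $\sigma_k$ vanishes slowly. They left open, among other things, rates for the upper level, adaptive choices of $\sigma_k$, stopping criteria, and the nonconvex case.

For convex problems the rates are now well understood. Accelerated diagonal methods are analyzed in [3, 17]. Zhang, Chen, Xu and Zhang [23] showed that, up to logarithms, reaching value gaps $\varepsilon_1$ and $\varepsilon_2$ at the two levels costs the *sum* of the two single-level complexities.

Less is known when $f_1$ is nonconvex. For smooth costs on a compact domain, the conditional gradient method of Jiang et al. [9] reaches a Frank–Wolfe gap $\varepsilon_1$ and a lower-level gap $\varepsilon_2$ in $O(\varepsilon_1^{-2}+\varepsilon_1^{-1}\varepsilon_2^{-1})$ iterations. The inexact projection method of [20] requires quadratic growth of $\varphi_2$. For the composite problem (1.1), Merchav and Sabach [16] introduced a normalized gap, which remains meaningful when $\mathcal X_2$ is unbounded. Without error bounds they obtained the rate $O(k^{-1/3})$ at both levels, that is, complexity $O(\varepsilon^{-3})$. When $f_2$ is also nonconvex, Cao et al. [5] showed that a variant of the dynamic barrier method [8] finds approximate KKT points in $O(\varepsilon^{-4})$ iterations. To our knowledge, no lower bound beyond the single-level ones was available for these criteria.

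### 1.1 Contributions

Let $L_i$ be the Lipschitz modulus of $\nabla f_i$, let $\Delta$ bound the initial upper-level gap, and let $D\in(0,\infty]$ bound the diameter of the set of nearly optimal lower-level points. We show that, starting from such a point, the complexity of (1.1) under the criterion of [16] is

$$
\Theta\left(\frac{L_1\Delta}{\varepsilon_1^2}\left(1+\sqrt{\frac{L_2\min\{\Delta,\,D\varepsilon_1\}}{L_1\,\varepsilon_2}}\right)\right). \tag{1.3}
$$

The lower bound assumes $\Delta\le L_1D^2$, which does not affect the exponents of $\varepsilon_1$ and $\varepsilon_2$. The table lists the consequences, writing $\varepsilon$ when $\varepsilon_1=\varepsilon_2$.

| Lower level | Criterion | Known | This paper |
|---|---|---|---|
| convex | normalized gap | $O(\varepsilon^{-3})$ [16] | $\Theta(\varepsilon^{-5/2})$ |
| convex, $\mathcal X_2$ bounded | normalized gap | $O(\varepsilon^{-3})$ [16] | $\Theta(\varepsilon^{-2})$ |
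| convex, compact domain | Frank–Wolfe gap | $O(\varepsilon_1^{-2}+\varepsilon_1^{-1}\varepsilon_2^{-1})$ [9] | $\Theta(\varepsilon_1^{-2}+\varepsilon_1^{-3/2}\varepsilon_2^{-1/2})$ |
| convex, any $D$ | KKT residual | | $\Theta(\varepsilon^{-5/2})$ |
| nonconvex | KKT residual | $O(\varepsilon^{-4})$ [5] | $\Theta(\varepsilon^{-4})$ |

In contrast with the convex case, the costs of the two levels multiply. Yet for bounded $\mathcal X_2$ and equal tolerances, the bilevel problem has the same exponent as single-level nonconvex minimization. That exponent is attained by iteration (1.2) itself, with an adaptive and nonmonotone $\sigma_k$. The fourth row shows that it cannot be attained by any method that certifies its output through a small subgradient of a penalized cost.

Several ingredients come from earlier work. Our truncated model is related to the improvement functions of constrained optimization (see [19]) and to the truncated models of [1]. Solving proximal subproblems by an accelerated method is standard [6, 10, 14], and the exponent $5/2$ appears in upper bounds for convexly constrained problems in [14]. The hard instances use the zero-chain technique of [7] and insert convex paths between the links of a nonconvex chain, as in [13, 15, 22]. The new difficulty is that the tolerance $\varepsilon_2$ lets a method pull the two ends of a path far apart, and the chain must have no spurious stationary points when this happens.

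### 1.2 Organization

Section 2 states the assumptions, the two algorithms and the main results. Section 3 proves a convergence recipe common to both algorithms. Section 4 proves the main lower bound, and Section 5 concludes. The remaining proofs are in Appendix A.

### 1.3 Preliminaries

The norm $\|\cdot\|$ is Euclidean, $\mathbb B_r$ is the closed ball of radius $r$ centered at the origin, and $[t]_+=\max\{t,0\}$. A function is *$L$-smooth* if its gradient is $L$-Lipschitz. We write $\partial$ for the convex subdifferential and $\operatorname{prox}_h(x)=\operatorname{argmin}_y\{h(y)+\frac12\|y-x\|^2\}$.

A *call to $f_i$* returns $f_i(x)$ and $\nabla f_i(x)$ at a point chosen by the method. The functions $g_1,g_2$ are known, and operations involving only them are not counted. Constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute whenever the problem parameters are displayed. We use two known results.

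**Fact 1.1** (FISTA followed by FISTA-G [12]). There is an absolute constant $C_0$ with the following property. Let $F=f+g$, with $f$ convex and $L$-smooth and $g$ proper lsc convex, and let $y^\star$ minimize $F$. Given a point $z$ and an integer budget $J\ge1$, the method of [12] uses $O(J)$ evaluations of $\nabla f$ and of proximal mappings of $g$. It returns $y$ and $r\in\partial F(y)$ with $\|r\|\le C_0L\|z-y^\star\|/J^2$.

**Fact 1.2** ([7]). There are absolute constants $c,C>0$ such that, if $L\Delta/\eta^2\ge C$, then for every possibly randomized method there is an $L$-smooth $f$ with $f(0)-\inf f\le\Delta$ on which the method needs at least $cL\Delta/\eta^2$ calls to find, with probability at least $1/2$, a point with $\|\nabla f\|\le\eta$.

## 2 Problem setup and proposed algorithms

Fix tolerances $\varepsilon_1,\varepsilon_2>0$.

**Assumption 2.1** (basic requirements). In problem (1.1):

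1. $f_1$ is $L_1$-smooth and $g_1:\mathbb R^n\to\mathbb R$ is convex.
2. $f_2$ is convex and $L_2$-smooth, $g_2$ is proper lsc convex, and $\varphi_2$ attains its minimum $\varphi_2^\star$.
3. A point $x_0$ is given with $\varphi_2(x_0)-\varphi_2^\star\le\varepsilon_2/2$ and $\varphi_1(x_0)-\inf_{\operatorname{dom}g_2}\varphi_1\le\Delta<\infty$.
4. The set $\{\varphi_2\le\varphi_2^\star+\varepsilon_2\}$ has diameter at most $D\in(0,\infty]$.

Item 4 is void for $D=\infty$. It holds with a finite $D$ exactly when $\mathcal X_2$ is bounded.

From any point at distance $R_0$ from $\mathcal X_2$, FISTA [2] produces a suitable $x_0$ in $O(1+R_0\sqrt{L_2/\varepsilon_2})$ calls to $f_2$. This additive cost is unavoidable already for the lower level alone [18]. The FISTA iterates stay bounded [16, §2.1], so $\Delta$ can be taken independent of $\varepsilon_2$.

Let

$$\mathcal G(x,y):=\langle\nabla f_1(x),x-y\rangle+g_1(x)-g_1(y).$$

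**Definition 2.2** (approximate solutions). A point $x$ with $\varphi_2(x)-\varphi_2^\star\le\varepsilon_2$ is

- a *KKT point* if $\operatorname{dist}\bigl(0,\nabla f_1(x)+\partial(g_1+\lambda\varphi_2)(x)\bigr)\le\varepsilon_1$ for some $\lambda>0$;
- a *stationary point* [16] if $\mathcal G(x,y)\le\varepsilon_1\|x-y\|$ for all $y\in\mathcal X_2$;
- a *Frank–Wolfe point* [9], when $D<\infty$, if $\mathcal G(x,y)\le D\varepsilon_1$ for all $y\in\mathcal X_2$.

By the subgradient inequality, a KKT point satisfies

$$
\mathcal G(x,y)\le\varepsilon_1\|x-y\|\qquad\text{whenever }\varphi_2(y)\le\varphi_2(x). \tag{2.1}
$$

Hence each notion implies the next. As the tolerances vanish, every cluster point $\bar x$ of stationary points lies in $\mathcal X_2$ and satisfies $\mathcal G(\bar x,\cdot)\le0$ on $\mathcal X_2$. This is the first-order optimality condition for (1.1).

Our bounds are expressed through

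$$
N_0:=\frac{L_1\Delta}{\varepsilon_1^2},\qquad M:=\sqrt{\frac{L_2\min\{\Delta,D\varepsilon_1\}}{L_1\varepsilon_2}},\qquad M_\infty:=\sqrt{\frac{L_2\Delta}{L_1\varepsilon_2}} .
$$

Both algorithms use the parameters and functions

$$
\tau:=2\min\{\Delta,D\varepsilon_1\},\qquad \sigma:=\frac{\varepsilon_2}{2\tau},\qquad \psi:=\frac{\varphi_2-\varphi_2(x_0)}{\sigma},\qquad \Phi:=\varphi_1+\psi . \tag{2.2}
$$

At an iterate $x_k$ they form a model of the upper level, a floor, and the *truncated cost*

$$
\begin{gathered}
m_k(y):=f_1(x_k)+\langle\nabla f_1(x_k),y-x_k\rangle+g_1(y),\qquad c_k:=\Phi(x_k)-\tau,\\
\Theta_k(y):=\psi(y)+\max\{m_k(y),c_k\}.
\end{gathered}\tag{2.3}
$$

The function $\Theta_k$ is convex. Upper-level progress below the floor earns nothing, so it cannot be bought with lower-level error. This allows a much milder penalty $1/\sigma$ than the worst-case value $\Delta/\varepsilon_2$.

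**Remark 2.3** (evaluating the proximal step). The only nonsmooth operation needed is

$$\mathcal P_k^\alpha(a):=\operatorname*{argmin}_y\Bigl\{g_2(y)+\sigma\max\{m_k(y),c_k\}+\tfrac1{2\alpha}\|y-a\|^2\Bigr\}.$$

For $s\in[0,\sigma]$ let $y(s):=\operatorname{prox}_{\alpha(sg_1+g_2)}(a-\alpha s\nabla f_1(x_k))$. This point minimizes $g_2+s\,m_k+\frac1{2\alpha}\|\cdot-a\|^2$, and $s\mapsto m_k(y(s))$ is continuous and nonincreasing. Take $s=\sigma$ if $m_k(y(\sigma))\ge c_k$. Otherwise take $s=0$ if $m_k(y(0))\le c_k$, and in the remaining case take a root of $m_k(y(s))=c_k$.

Then $\sigma\max\{m_k,c_k\}\ge s\,m_k+(\sigma-s)c_k$ with equality at $y(s)$, so $\mathcal P_k^\alpha(a)=y(s)$. The step thus amounts to a monotone scalar equation, which we assume is solved exactly. It needs no further call to $f_1$ or $f_2$.

### 2.1 A single-loop method with adaptive penalty

> **Algorithm I** (truncated proximal gradient method)
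>
> **Initialize** $\tau,\sigma$ as in (2.2), $H=L_1+L_2/\sigma$, and $\alpha=1/(2\sigma H)$.
>
> **Repeat for** $k=0,1,\dots$
> 1. $x_{k+1}=\mathcal P_k^\alpha\bigl(x_k-\alpha\nabla f_2(x_k)\bigr)$.
> 2. If $\Phi(x_k)-\Phi(x_{k+1})\le\varepsilon_1^2/(16H)$, **return** $x_{k+1}$.

By Remark 2.3, step 1 is the diagonal step (1.2) with an inverse penalty $\sigma_{k+1}\in[0,\sigma]$ chosen online. If $g_1=g_2=0$ and $\nabla f_1(x_k)\neq0$, then $\sigma_{k+1}$ is the projection onto $[0,\sigma]$ of

$$
\frac{1}{\|\nabla f_1(x_k)\|^2}\left(\frac{f_2(x_0)+\varepsilon_2/2-f_2(x_k)}{\alpha\sigma}-\langle\nabla f_1(x_k),\nabla f_2(x_k)\rangle\right).
$$

The weight of the upper level is therefore driven by the unused part of the lower-level tolerance.

**Theorem 2.4** (complexity of Algorithm I). Suppose that Assumption 2.1 holds, $\varepsilon_1^2\le L_1\Delta$, and $\varepsilon_1\le L_1D$. Then Algorithm I returns a stationary point after at most $48N_0(1+4M^2)+1$ iterations.

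For fixed finite $D$ and $\varepsilon_1=\varepsilon_2=\varepsilon$, the quantity $M$ is bounded, so this is $O(\varepsilon^{-2})$.

### 2.2 The accelerated method

When $M$ is large, it pays to keep the upper-level model for several lower-level steps.

> **Algorithm II** (accelerated truncated proximal gradient method)
>
> **Initialize** $\tau,\sigma$ as in (2.2) and $H=L_1$.
>
> **Repeat for** $k=0,1,\dots$
> 1. Apply the method of Fact 1.1 to $F_k:=\Theta_k+L_1\|\cdot-x_k\|^2$, with smooth part $f_2/\sigma$ and starting point $x_k$. Use budgets $J=1,2,4,\dots$ until the output $(y,r)$ satisfies $\|r\|\le\frac{L_1}2\|y-x_k\|$. Set $x_{k+1}=y$.
> 2. If $\Phi(x_k)-\Phi(x_{k+1})\le\varepsilon_1^2/(16H)$, **return** $x_{k+1}$.

After completing the square, each proximal step in the inner method is an evaluation of some $\mathcal P_k^\alpha$.

**Theorem 2.5** (complexity of Algorithm II). Under the hypotheses of Theorem 2.4:

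1. Algorithm II returns a stationary point after at most $48N_0+2$ calls to $f_1$ and $O(N_0(1+M))$ calls to $f_2$.
2. When run with $D=\infty$, it returns a KKT point after at most $48N_0+2$ calls to $f_1$ and $O(N_0(1+M_\infty))$ calls to $f_2$.

Rates follow by running the method with $\varepsilon_1=\varepsilon_2=2^{-j}$ for increasing $j$, each time after a FISTA warm start. The costs grow geometrically. After $k$ calls, the latest output has accuracy $O(k^{-1/2})$ at both levels if $\mathcal X_2$ is bounded, and $O(k^{-2/5})$ in general.

### 2.3 Optimality

**Theorem 2.6** (lower bound). There are absolute constants $c,C>0$ with the following property. Let $\Delta\le L_1D^2$ and $N_0\ge C$. Consider a deterministic method that, in every dimension and on every problem satisfying Assumption 2.1, makes at most $N_1$ calls to $f_1$ and at most $N_2$ calls to $f_2$.

1. Suppose it always returns a stationary point, or that $D<\infty$ and it always returns a Frank–Wolfe point. Then $N_1\ge cN_0$, and $N_2\ge cN_0M$ whenever $M\ge C$.
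2. Suppose it always returns a KKT point. Then $N_1\ge cN_0$, and $N_2\ge cN_0M_\infty$ whenever $M_\infty\ge C$.

This holds already when $g_1=0$, $f_2$ is quadratic, $g_2$ is the indicator of a ball (zero if $D=\infty$), and $x_0\in\mathcal X_2$.

Theorems 2.5 and 2.6 together give (1.3). If $\Delta>L_1D^2$, Theorem 2.6 still applies with $L_1D^2$ in place of $\Delta$.

### 2.4 A nonconvex lower level

Without convexity of $f_2$, the value $\varphi_2^\star$ is out of reach. For $g_1=g_2=0$, the criterion of [5], written with norms rather than squared norms, asks for $x$ and $\lambda\ge0$ such that

$$
\|\nabla f_2(x)\|\le\varepsilon_2,\qquad\|\nabla f_1(x)+\lambda\nabla f_2(x)\|\le\varepsilon_1. \tag{2.4}
$$

An elementary reduction shows that the order $\varepsilon^{-4}$ obtained there cannot be improved.

**Theorem 2.7.** Consider $L_i$-smooth functions $f_i$ with $f_i(x_0)-\inf f_i\le\Delta_i$ for $i=1,2$, and $\|\nabla f_1\|\le G$ everywhere. Let

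$$G^2\le2L_1\Delta_1,\qquad\varepsilon_1\le G/4,\qquad\varepsilon_2\le G\min\Bigl\{\frac{L_2}{2L_1},\frac{\Delta_2}{\Delta_1}\Bigr\}.$$

Then the complexity of (2.4) is $\Theta\bigl(L_2\Delta_2G^2/(\varepsilon_1\varepsilon_2)^2\bigr)$, provided this ratio exceeds an absolute constant. The lower bound holds for randomized methods and convex $f_1$.

## 3 Convergence analysis

Throughout this section Assumption 2.1 holds. The parameter $\tau>0$ is arbitrary, and $\sigma,\psi,\Phi,m_k,c_k,\Theta_k$ are obtained from it as in (2.2) and (2.3). We write $d_k:=\|x_{k+1}-x_k\|$. The analysis uses only two properties of the steps.

> **Properties of the steps.** There is $H\ge L_1$ such that, for every $k$:
>
> **(p1)** $\Theta_k(x_{k+1})\le\Theta_k(x_k)-\frac32Hd_k^2$;
>
> **(p2)** $\operatorname{dist}(0,\partial\Theta_k(x_{k+1}))\le3Hd_k$.

Smoothness of $f_1$ gives

$$
\varphi_1(x_{k+1})\le m_k(x_{k+1})+\tfrac{L_1}2d_k^2 . \tag{3.1}
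$$

### 3.1 A descent inequality

One inequality yields both descent of the penalized cost and control of the lower level.

**Lemma 3.1.** Under (p1), for every $k$,

$$\Phi(x_{k+1})\le\Phi(x_k)-Hd_k^2,\qquad \varphi_2(x_k)-\varphi_2^\star\le\varepsilon_2,\qquad \Phi(x_0)-\Phi(x_k)\le\Delta+\tau .$$

*Proof.* We show by induction that $\psi(x_k)\le\tau$, starting from $\psi(x_0)=0$. If $\psi(x_k)\le\tau$, then $c_k\le\varphi_1(x_k)=m_k(x_k)$, and so $\Theta_k(x_k)=\Phi(x_k)$. By (3.1) and (p1),

$$
\psi(x_{k+1})+\max\{\varphi_1(x_{k+1}),c_k\}\le\Theta_k(x_{k+1})+\tfrac{L_1}2d_k^2\le\Phi(x_k)-Hd_k^2 .
$$

The first entry of the maximum gives the descent of $\Phi$. The second gives $\psi(x_{k+1})\le\Phi(x_k)-c_k=\tau$, which completes the induction.

The bound $\psi(x_k)\le\tau$ means $\varphi_2(x_k)\le\varphi_2(x_0)+\varepsilon_2/2\le\varphi_2^\star+\varepsilon_2$. Finally, $\psi\ge-\tau$ everywhere and $\Phi(x_0)=\varphi_1(x_0)$, which gives the last claim. ∎

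### 3.2 Convergence recipe

**Theorem 3.2** (convergence recipe). Suppose that (p1) and (p2) hold. Let $\delta:=\varepsilon_1^2/(16H)$ and suppose that $\tau\ge\min\{\Delta,D\varepsilon_1\}+2\delta$. Then:

1. The test $\Phi(x_k)-\Phi(x_{k+1})\le\delta$ is passed within $(\Delta+\tau)/\delta+1$ iterations.
2. Whenever it is passed, $x_{k+1}$ is a stationary point.
3. If $\tau\ge\Delta+2\delta$, that point is a KKT point.

*Proof.* Each failed test lowers $\Phi$ by more than $\delta$, so item 1 follows from Lemma 3.1.

Suppose the test is passed at iteration $k$, and write $x^+:=x_{k+1}$. By Lemma 3.1, $\varphi_2(x^+)-\varphi_2^\star\le\varepsilon_2$ and $Hd_k^2\le\delta$. The latter is equivalent to $Hd_k\le\varepsilon_1/4$. By (p2) and (3.1), there is $\eta\in\partial\Theta_k(x^+)$ such that

$$
\|\eta\|\le\tfrac34\varepsilon_1,\qquad\|\nabla f_1(x^+)-\nabla f_1(x_k)\|\le\tfrac14\varepsilon_1,\qquad\varphi_1(x^+)\le m_k(x^+)+\tfrac\delta2 . \tag{3.2}
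$$

*Case 1: $m_k(x^+)>c_k$.* Since $m_k$ is continuous, the convex functions $\Theta_k$ and $\psi+m_k$ agree near $x^+$. Hence

$$\eta\in\partial(\psi+m_k)(x^+)=\nabla f_1(x_k)+\partial(g_1+\varphi_2/\sigma)(x^+).$$

By (3.2), $x^+$ is a KKT point with $\lambda=1/\sigma$. In particular it is stationary.

*Case 2: $m_k(x^+)\le c_k$.* By (3.2) and the descent of $\Phi$,

$$\varphi_1(x^+)\le c_k+\tfrac\delta2\le\varphi_1(x_0)-\tau+\tfrac\delta2,$$

so $\tau\le\Delta+\delta/2$. This case is therefore impossible when $\tau\ge\Delta+2\delta$, which proves item 3. When it does occur, the hypothesis on $\tau$ forces $D<\infty$ and $\tau\ge D\varepsilon_1+2\delta$. Because the test was passed,

$$
\psi(x^+)=\Phi(x^+)-\varphi_1(x^+)\ge\bigl(\Phi(x_k)-\delta\bigr)-\bigl(c_k+\tfrac\delta2\bigr)=\tau-\tfrac32\delta>D\varepsilon_1 .
$$

Let $y\in\mathcal X_2$. Then $\psi(y)\le0$, and $\|x^+-y\|\le D$ by Assumption 2.1(4). The subgradient inequality gives

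$$
\max\{m_k(y),c_k\}\ge\Theta_k(y)\ge\Theta_k(x^+)-\|\eta\|D=c_k+\psi(x^+)-\|\eta\|D>c_k .
$$

Thus $m_k(y)>c_k\ge m_k(x^+)$, and

$$
\mathcal G(x^+,y)=m_k(x^+)-m_k(y)+\langle\nabla f_1(x^+)-\nabla f_1(x_k),x^+-y\rangle\le\tfrac14\varepsilon_1\|x^+-y\| .
$$

So $x^+$ is stationary in this case too. ∎

In Case 2 the output need not be close to a critical point of any penalized cost. Instead, the model certifies that every lower-level solution is worse for the upper level. This second kind of certificate accounts for the improvement from $\varepsilon^{-5/2}$ to $\varepsilon^{-2}$.

## 4 Lower bounds

### 4.1 The hard instance

Fix integers $T,\kappa\ge1$ and let $N:=T(\kappa+2)$. A point $z\in\mathbb R^N$ consists of $T$ consecutive blocks $(u_j,w_{j,1},\dots,w_{j,\kappa},v_j)$, with coordinates in this order. We write $u,v\in\mathbb R^T$ for the vectors of end coordinates, and set $\xi:=u-v$.

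**Lower level.** With $w_{j,0}:=u_j/\sqrt\kappa$ and $w_{j,\kappa+1}:=v_j/\sqrt\kappa$, let

$$
q(z):=\frac12\sum_{j=1}^T\sum_{i=0}^{\kappa}(w_{j,i+1}-w_{j,i})^2 .
$$

This is a convex quadratic. It is $4$-smooth, because the Laplacian of a path has norm at most $4$. Its zero set $S$ is the range of the linear map $E:\mathbb R^T\to\mathbb R^N$ for which the $j$-th block of $Es$ is $s_j(1,\kappa^{-1/2},\dots,\kappa^{-1/2},1)$. Note that $\|Es\|=\sqrt3\|s\|$, and that $q$ is invariant under translations by elements of $S$.

Put $e:=z-Ev$, and let $q_j$ be the contribution of block $j$ to $q$. The Cauchy–Schwarz inequality gives $\xi_j^2\le2\kappa(\kappa+1)q_j$, and $(w_{j,i}-w_{j,\kappa+1})^2\le2\kappa q_j$ for $1\le i\le\kappa$. Hence

$$
\|\xi\|^2\le\|e\|^2\le6\kappa^2q(z). \tag{4.1}
$$

**Upper level.** Let $\chi(t)$ equal $0$ for $t\le0$, $3t^2-2t^3$ for $t\in[0,1]$, and $1$ for $t\ge1$. Then $0\le\chi'\le\frac32$ and $\chi'$ is $6$-Lipschitz. Let $P(t):=\frac12\operatorname{dist}(t,[0,2])^2$. With the convention $v_0:=1$, define

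$$
h(z):=\sum_{j=1}^T\Bigl[P(v_j)-u_j+\bigl(1-\chi(v_{j-1})\bigr)(1+\sin u_j)+\chi(v_j-1)\sin\xi_j\Bigr],
$$

$$
p(z):=h(z)+\tfrac12\bigl[\|z\|-20\sqrt T\bigr]_+^2 .
$$

The term $-u_j$ pushes $u_j$ upward, and the third term hides this force until $v_{j-1}$ has moved. The restoring term $P$ acts on $v_j$ alone, so a link cannot be balanced by moving only $u_j$. The fourth term cancels the force on $u_j$ once the link is complete.

Set $U_j:=\partial h/\partial u_j$ and $A_j:=\partial h/\partial u_j+\partial h/\partial v_j$. Explicitly,

$$
\begin{aligned}
U_j&=-1+(1-\chi(v_{j-1}))\cos u_j+\chi(v_j-1)\cos\xi_j,\\
A_j&=P'(v_j)-1+(1-\chi(v_{j-1}))\cos u_j-\chi'(v_j)(1+\sin u_{j+1})+\chi'(v_j-1)\sin\xi_j,
\end{aligned}\tag{4.2}
$$

where the term containing $u_{j+1}$ is absent for $j=T$. Since $h$ does not depend on the $w$-coordinates,

$$
\langle\nabla h(z),Es\rangle=\langle A,s\rangle\quad(s\in\mathbb R^T),\qquad\langle\nabla h(z),z\rangle=\langle A,v\rangle+\langle U,\xi\rangle. \tag{4.3}
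$$

**Lemma 4.1** (basic properties).

1. The function $p$ is $28$-smooth, and $p(0)-\inf p\le23T$.
2. Let $z$ be supported on the first $i$ coordinates, where $0\le i<N$. Then $\nabla p(z)$ and $\nabla q(z)$ are supported on the first $i+1$ coordinates. Moreover, entry $i+1$ of $\nabla q(z)$ vanishes if that coordinate is one of the $u_j$, and entry $i+1$ of $\nabla p(z)$ vanishes if it is not.

*Proof.* 1. The sum of the $P$-terms and the radial term are each $1$-smooth. The third terms of $h$ depend on disjoint pairs of variables, and their Hessians have absolute row sums at most $12+\frac32$ almost everywhere. The same holds for the fourth terms, with bound $10+\frac52$. The total is $28$.

Next, $p(0)=T-1$ and $h(z)\ge-\sqrt T\|z\|-T$. Minimizing over $\|z\|$ gives $p\ge-21.5\,T$.

2. The claim for $q$ holds because the blocks are decoupled paths. The gradient of the radial term is a multiple of $z$. The derivatives of $h$ in the $w$-coordinates vanish, and $\partial h/\partial v_j=0$ whenever $v_j=0$. Finally, $U_j=0$ whenever $j\ge2$ and $v_{j-1}=u_j=v_j=0$. ∎

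### 4.2 Absence of early stationary points

The next lemma makes no assumption on how far $z$ is from $S$.

**Lemma 4.2.** For every $z\in\mathbb R^N$:

1. $\|U\|\le3\sqrt T$ and $\|A-v\|\le9\sqrt T$;
2. $\|A\|\ge1$ if $v_T<1$;
3. $\|U\|\le5\|A\|+3\|\xi\|$.

*Proof.* Item 1 follows termwise from (4.2) and $|P'(t)-t|\le2$.

If $v_j<1$, then $\chi(v_j-1)=\chi'(v_j-1)=0$ and $P'(v_j)\le0$. By (4.2),

$$
A_j\le U_j\le0\qquad\text{whenever }v_j<1. \tag{4.4}
$$

Call $j$ a *fall* if $v_{j-1}\ge1>v_j$, and a *rise* if $v_{j-1}<1\le v_j$. At a fall, $A_j\le U_j=-1$, so there are at most $\|A\|^2$ falls. Since $v_0=1$, there is at least one fall when $v_T<1$. This proves item 2.

For item 3, each rise is preceded by a distinct fall, and $|U_j|\le3$. So the subvector of $U$ indexed by rises has norm at most $3\|A\|$. It remains to show that $|U_j|\le2|A_j|+3|\xi_j|$ when $j$ is not a rise. There are three cases.

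- If $v_j<1$, this follows from (4.4).
- If $v_{j-1}\ge1$ and $v_j\ge2$, then $|U_j|=1-\cos\xi_j\le|\xi_j|$.
- If $v_{j-1}\ge1$ and $1\le v_j<2$, then $A_j=-1+\chi'(v_j-1)\sin\xi_j$. Hence $1\le|A_j|+\frac32|\xi_j|$, while $|U_j|\le2$. ∎

**Lemma 4.3** (a better competitor). Let $R\ge150\sqrt T$, and let $z$ satisfy $v_T=0$ and $\|e\|^2\le T$.

1. There is $y\in\mathbb B_R$ with $q(y)\le q(z)$ and $\langle\nabla p(z),z-y\rangle\ge R/4$.
2. If also $\|e\|^2\le R/20$, then $y$ can be chosen in $S$.

*Proof.* *Case 1: $\|z\|\le20\sqrt T$.* Here $\nabla p(z)=\nabla h(z)$, and $\|A\|\ge1$ by Lemma 4.2.

For item 1 take $y=z-\frac R2EA/\|EA\|$. Then $\|y\|\le R$ and $q(y)=q(z)$. By (4.3),

$$\langle\nabla p(z),z-y\rangle=\frac{R\|A\|}{2\sqrt3}\ge\frac R4.$$

For item 2 take $y=-R\,EA/\|EA\|$. By (4.3) and Lemma 4.2(3),

$$
\langle\nabla p(z),z-y\rangle\ge\frac{R\|A\|}{\sqrt3}-\|A\|\|v\|-\bigl(5\|A\|+3\|\xi\|\bigr)\|\xi\| .
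$$

Now $\|v\|+5\|\xi\|\le25\sqrt T\le R/6$ and $3\|\xi\|^2\le3R/20$. The right-hand side is therefore at least $\bigl(\frac1{\sqrt3}-\frac16-\frac3{20}\bigr)R\ge R/4$.

*Case 2: $\|z\|>20\sqrt T$.* Here $\nabla p(z)=\nabla h(z)+\nu z$ for some $\nu\ge0$. We have $\|Ev\|\ge\|z\|-\|e\|>19\sqrt T$, so $\|v\|\ge10.9\sqrt T$. By Lemma 4.2(1),

$$\langle A,v\rangle\ge\|v\|\bigl(\|v\|-9\sqrt T\bigr)\ge1.9\sqrt T\,\|v\| .$$

For both items take $y=-R\,Ev/\|Ev\|\in S$. By (4.3),

$$
\langle\nabla h(z),-y\rangle=\frac{R\langle A,v\rangle}{\sqrt3\|v\|}\ge R,\qquad\langle\nabla h(z),z\rangle\ge1.9\cdot10.9\,T-3T\ge0 .
$$

Also $\langle z,Ev\rangle\ge\|Ev\|(\|Ev\|-\|e\|)\ge0$, which gives $\langle\nu z,z-y\rangle\ge0$. Adding the three inequalities completes the proof. ∎

### 4.3 Proof of Theorem 2.6

**Scaling.** Set

$$
b:=\frac{225\,\varepsilon_1}{L_1},\qquad T:=\Bigl\lfloor\frac{\Delta}{300^2L_1b^2}\Bigr\rfloor,\qquad\kappa:=\Bigl\lfloor b\sqrt{\frac{L_2B}{24\,\varepsilon_2}}\Bigr\rfloor,
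$$

where $B:=\min\{T,D/(40b)\}$ for item 1 and $B:=T$ for item 2. If $C$ is large enough, then $T\ge1$ and $T$ is at least an absolute multiple of $N_0$. Consequently $b\sqrt{L_2B/(24\varepsilon_2)}$ is at least an absolute multiple of $M$ for item 1, and of $M_\infty$ for item 2. It therefore suffices to prove that $N_1\ge T$ always, and that $N_2\ge T(\kappa+1)$ when $\kappa\ge1$.

Suppose first that $\kappa\ge1$. Let $n:=N+N_1+N_2+1$. For a matrix $Q\in\mathbb R^{n\times N}$ with orthonormal columns, consider the problem

$$
f_1(x)=\frac{L_1b^2}{28}\,p\Bigl(\frac{Q^\top x}b\Bigr),\qquad f_2(x)=\frac{L_2b^2}4\,q\Bigl(\frac{Q^\top x}b\Bigr),\qquad g_1=0,\qquad x_0=0,
$$

with $g_2$ the indicator of $\mathbb B_{D/2}$, or $g_2=0$ if $D=\infty$. By Lemma 4.1(1) it satisfies Assumption 2.1, with $\varphi_2^\star=0$ and $x_0\in\mathcal X_2$.

**Resisting oracle.** We choose the columns of $Q$ in order while the method runs. Each new column is taken orthogonal to the earlier columns and to all points queried so far, including the current one. The dimension $n$ makes this possible.

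Suppose $i<N$ columns have been fixed when $x$ is queried. All later columns will be orthogonal to $x$, so $Q^\top x$ is already determined and is supported on the first $i$ coordinates. By Lemma 4.1(2), the answer involves only the fixed columns, except in two situations:

- the call is to $f_1$ and coordinate $i+1$ is one of the $u_j$;
- the call is to $f_2$ and coordinate $i+1$ is not one of the $u_j$.

In these situations we fix column $i+1$ before answering. When the method stops, we choose the remaining columns orthogonal to its output as well. All answers are consistent with the resulting instance.

Fixing all columns during the run takes $T$ calls to $f_1$ and $T(\kappa+1)$ calls to $f_2$. So if $N_1<T$ or $N_2<T(\kappa+1)$, the output $x$ gives a point $z:=Q^\top x/b$ with $v_T=0$.

**The output fails.** Under any of the criteria, $\varphi_2(x)\le\varepsilon_2$. By (4.1) and the choice of $\kappa$,

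$$
\|e\|^2\le6\kappa^2\cdot\frac{4\varepsilon_2}{L_2b^2}\le B .
$$

If $D<\infty$, let $D':=D$. If $D=\infty$, take $D'\ge2\|x\|$ so large that $D'/(2b)\ge150T$. Put $R:=D'/(2b)$. Then $R\ge150\sqrt T$, where for finite $D$ we use $\Delta\le L_1D^2$. For item 1 we also have $B\le R/20$.

Let $\hat y$ be given by Lemma 4.3(2) for item 1, and by Lemma 4.3(1) for item 2. Set $y:=bQ\hat y$. Both $x$ and $y$ lie in $\mathbb B_{D'/2}$, and

$$
\mathcal G(x,y)=\frac{L_1b^2}{28}\langle\nabla p(z),z-\hat y\rangle\ge\frac{L_1bD'}{224}>D'\varepsilon_1\ge\varepsilon_1\|x-y\| .
$$

For item 1, $y\in\mathcal X_2$, so $x$ is neither a stationary point nor a Frank–Wolfe point. For item 2, $\varphi_2(y)\le\varphi_2(x)$, so $x$ violates (2.1) and is not a KKT point. Hence $N_1\ge T$ and $N_2\ge T(\kappa+1)$.

**The case $\kappa=0$.** Take $f_2=0$, and replace $p$ by $\bar p(s):=p(Es/\sqrt3)$ on $\mathbb R^T$, where $p$ and $E$ are built with path length $1$. The map $E/\sqrt3$ is an isometry onto $S$, so Lemma 4.1(1) holds for $\bar p$. By Lemma 4.1(2), if $s$ is supported on the first $i$ coordinates, then $\nabla\bar p(s)$ is supported on the first $i+1$. The same resisting oracle shows that $N_1<T$ leaves $s_T=0$ at the output. Lemma 4.3(2) applies with $e=0$ and gives the same contradiction. ∎

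## 5 Conclusions

The first-order complexity of simple bilevel optimization with a nonconvex upper level and a convex lower level is given by (1.3). It is attained by truncating the upper-level model, which turns the inverse penalty into an adaptive quantity and supplies a stopping test. The upper-level oracle is called only $O(L_1\Delta/\varepsilon_1^2)$ times, regardless of the lower-level tolerance.

Some questions remain. The algorithms use the tolerances, global Lipschitz moduli, and a bound on $\Delta$ or $D$. It would be useful to remove these inputs, for example with the local estimates of [11]. Theorem 2.6 covers deterministic methods only. Finally, the number of proximal evaluations needed when the scalar equation of Remark 2.3 is solved inexactly has not been analyzed here.

## Appendix A

In the first two proofs, $\tau=2\min\{\Delta,D\varepsilon_1\}$ and $L_2/\sigma=4L_1M^2$. The conditions on $\varepsilon_1$ give

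$$2\delta\le\frac{\varepsilon_1^2}{8L_1}\le\min\{\Delta,D\varepsilon_1\},$$

so the hypothesis on $\tau$ in Theorem 3.2 holds. Since $\tau\le2\Delta$, once (p1) and (p2) are verified, the number of iterations is at most

$$
\frac{48H\Delta}{\varepsilon_1^2}+1. \tag{A.1}
$$

**Proof of Theorem 2.4.** Let $\tilde\Theta_k$ be obtained from $\Theta_k$ by replacing $f_2$ with its linearization at $x_k$. Step 1 minimizes the $2H$-strongly convex function $\tilde\Theta_k+H\|\cdot-x_k\|^2$. Hence

$$\tilde\Theta_k(x_{k+1})\le\tilde\Theta_k(x_k)-2Hd_k^2=\Theta_k(x_k)-2Hd_k^2 .$$

Since $\Theta_k(x_{k+1})\le\tilde\Theta_k(x_{k+1})+\frac{L_2}{2\sigma}d_k^2$ and $L_2/\sigma\le H$, property (p1) follows. The optimality condition of step 1 gives

$$
2H(x_k-x_{k+1})+\tfrac1\sigma\bigl(\nabla f_2(x_{k+1})-\nabla f_2(x_k)\bigr)\in\partial\Theta_k(x_{k+1}).
$$

This vector has norm at most $3Hd_k$, which is (p2). The claim follows from Theorem 3.2 and (A.1), with $H=L_1(1+4M^2)$. ∎

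**Proof of Theorem 2.5.** We first bound the cost of step 1. The function $F_k$ is $2L_1$-strongly convex, and its smooth part is $4L_1M^2$-smooth. Let $y^\star$ be its minimizer. If $J^2\ge10C_0M^2$, Fact 1.1 gives

$$\|r\|\le\tfrac25L_1\|x_k-y^\star\| .$$

Strong convexity then yields $\|y-y^\star\|\le\|r\|/(2L_1)\le\frac15\|x_k-y^\star\|$. Thus $\|y-x_k\|\ge\frac45\|x_k-y^\star\|$, and the inner test holds. With doubling budgets, step 1 costs $O(1+M)$ calls to $f_2$ and no new call to $f_1$.

Next, $\eta:=r+2L_1(x_k-x_{k+1})$ belongs to $\partial\Theta_k(x_{k+1})$ and has norm at most $\frac52L_1d_k$. This gives (p2). Moreover,

$$
\Theta_k(x_k)-\Theta_k(x_{k+1})\ge\langle\eta,x_k-x_{k+1}\rangle\ge\tfrac32L_1d_k^2,
$$

which is (p1). There is one call to $f_1$ at each iterate, so item 1 follows from Theorem 3.2 and (A.1). For $D=\infty$ we have $M=M_\infty$ and $\tau=2\Delta\ge\Delta+2\delta$, so item 2 follows from Theorem 3.2(3). ∎

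**Proof of Theorem 2.7.** *Upper bound.* Let $\sigma:=\varepsilon_2/(2G)$ and $F:=f_2+\sigma f_1$. The hypotheses give $\sigma L_1\le L_2/4$ and $\sigma\Delta_1\le\Delta_2/2$. Gradient descent on $F$ with stepsize $1/(L_2+\sigma L_1)$ finds a point with $\|\nabla F(x)\|\le\sigma\varepsilon_1$ within

$$
1+\frac{2(L_2+\sigma L_1)(\Delta_2+\sigma\Delta_1)}{\sigma^2\varepsilon_1^2}\le1+\frac{15L_2\Delta_2G^2}{\varepsilon_1^2\varepsilon_2^2}
$$

iterations. This point satisfies (2.4) with $\lambda=1/\sigma$, because $\|\nabla f_2(x)\|\le\sigma(\varepsilon_1+G)\le\varepsilon_2$.

*Lower bound.* Let $f$ be any $L_2$-smooth function with $f(0)-\inf f\le\Delta_2$. On pairs $(x,t)$ with $t\in\mathbb R$, define

$$
f_1(x,t):=-\int_0^t\min\{G,[G-L_1s]_+\}\,ds,\qquad f_2(x,t):=f(x)+\tfrac{L_2}2t^2 .
$$

The function $f_1$ is convex, $L_1$-smooth and $G$-Lipschitz, and its gap at the origin is $G^2/(2L_1)\le\Delta_1$. So the pair belongs to the class, with starting point $0$.

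Suppose $(x,t)$ satisfies (2.4). Then $|t|\le\varepsilon_2/L_2\le G/(2L_1)$, so $\partial f_1/\partial t\le-G/2$. The $t$-component of the second condition in (2.4) forces

$$\lambda\varepsilon_2\ge\lambda L_2t\ge G/2-\varepsilon_1\ge G/4.$$

The $x$-component then gives $\|\nabla f(x)\|\le\varepsilon_1/\lambda\le4\varepsilon_1\varepsilon_2/G$. Each call to $f_1$ or $f_2$ can be simulated with at most one call to $f$, so Fact 1.2 gives the claim. ∎

## References

1. H. Asi and J. C. Duchi. Stochastic (approximate) proximal point methods: convergence, optimality, and adaptivity. *SIAM J. Optim.*, 29, 2019.
2. A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. *SIAM J. Imaging Sci.*, 2, 2009.
3. R. I. Boţ, E. Chenchene, E. R. Csetnek, and D. A. Hulett. Accelerating diagonal methods for bilevel optimization: unified convergence via continuous-time dynamics. arXiv:2505.14389, 2025.
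4. A. Cabot. Proximal point algorithm controlled by a slowly vanishing term: applications to hierarchical minimization. *SIAM J. Optim.*, 15, 2005.
5. J. Cao, R. Jiang, E. Yazdandoost Hamedani, and A. Mokhtari. On the complexity of finding stationary points in nonconvex simple bilevel optimization. arXiv:2507.23155, 2025.
6. Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford. Accelerated methods for nonconvex optimization. *SIAM J. Optim.*, 28, 2018.
7. Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford. Lower bounds for finding stationary points I. *Math. Program.*, 184, 2020.
8. C. Gong, X. Liu, and Q. Liu. Bi-objective trade-off with dynamic barrier gradient descent. *NeurIPS*, 2021.
9. R. Jiang, N. Abolfazli, A. Mokhtari, and E. Yazdandoost Hamedani. A conditional gradient-based method for simple bilevel optimization with convex lower-level problem. *AISTATS*, 2023.
10. W. Kong, J. G. Melo, and R. D. C. Monteiro. Complexity of a quadratic penalty accelerated inexact proximal point method for solving linearly constrained nonconvex composite programs. *SIAM J. Optim.*, 29, 2019.
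11. P. Latafat, A. Themelis, S. Villa, and P. Patrinos. On the convergence of proximal gradient methods for convex simple bilevel optimization. *J. Optim. Theory Appl.*, 2025. arXiv:2305.03559.
12. J. Lee, C. Park, and E. K. Ryu. A geometric structure of acceleration and its role in making gradients small fast. *NeurIPS*, 2021.
13. H. Li, Y. Tian, J. Zhang, and A. Jadbabaie. Complexity lower bounds for nonconvex-strongly-concave min-max optimization. *NeurIPS*, 2021.
14. Q. Lin, R. Ma, and Y. Xu. Complexity of an inexact proximal-point penalty method for constrained smooth non-convex optimization. *Comput. Optim. Appl.*, 82, 2022.
15. W. Liu, Q. Lin, and Y. Xu. First-order methods for affinely constrained composite non-convex non-smooth problems: lower complexity bound and near-optimal methods. Preprint, 2023.
16. R. Merchav and S. Sabach. A first-order method for nonconvex simple bi-level optimization. arXiv:2611.39663, 2026.
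17. R. Merchav, S. Sabach, and M. Teboulle. Dynamic FISTA for convex composite bi-level optimization. arXiv:2407.21221, 2024.
18. Y. Nesterov. *Lectures on Convex Optimization*. Springer, 2018.
19. C. Sagastizábal and M. Solodov. An infeasible bundle method for nonsmooth convex constrained optimization without a penalty function or a filter. *SIAM J. Optim.*, 16, 2005.
20. S. Samadi, D. Burbano, and F. Yousefian. On iteratively regularized first-order methods for simple bilevel optimization. Preprint, 2025.
21. M. V. Solodov. An explicit descent method for bilevel convex optimization. *J. Convex Anal.*, 14, 2007.
22. H. Sun and M. Hong. Distributed non-convex first-order optimization and information processing: lower complexity bounds and rate optimal algorithms. *IEEE Trans. Signal Process.*, 67, 2019.
23. H. Zhang, L. Chen, J. Xu, and J. Zhang. Functionally constrained algorithm solves convex simple bilevel problems. *NeurIPS*, 2024. arXiv:2409.06530.
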